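# Weakly unramified valuation rings and coherence of tensor powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(V,\mathfrak m)$ be a valuation ring and $W$ a flat local $V$-algebra with maximal ideal $\mathfrak mW$. Moret-Bailly proved that $W$ is a valuation ring with the same value group as $V$ if it is a filtered colimit of flat algebras essentially of finite type, with flat transition maps. We replace this hypothesis by a finiteness condition on $W\otimes_VW$ that is necessary and sufficient. In particular, coherence of $W\otimes_VW$ suffices. We also show that Moret-Bailly's hypothesis is equivalent to the strictly stronger condition that $W\otimes_VW\otimes_VW$ be coherent. This follows from a classification of all extensions of valuation rings with coherent tensor cube.

## 1. Introduction

Throughout, $V$ is a valuation ring with maximal ideal $\mathfrak m$, residue field $F$ and fraction field $K$. The ring $W$ is a flat local $V$-algebra with maximal ideal $\mathfrak n\supseteq\mathfrak mW$ and residue field $E$. If $W$ is a valuation ring, we call it an *extension* of $V$ and write $L$ for its fraction field. An extension is *weakly unramified* if the two value groups coincide.

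Unadorned tensor products are over $V$, and "e.f.t." means "essentially of finite type". A ring is *coherent* if its finitely generated ideals are finitely presented. We put
$$R=W\otimes W,\qquad \Delta=\ker(R\to W).$$

### Known results

Consider the following condition.

> **(MB)** $W$ is a filtered colimit of flat e.f.t. $V$-algebras with flat transition maps.

Moret-Bailly [MB, Théorème 4.1] proved that if $\mathfrak n=\mathfrak mW$ and (MB) holds, then $W$ is a weakly unramified extension of $V$. Knaf [MB, Proposition 4.2.1] showed that if $\mathfrak n=\mathfrak mW$ and $W$ is coherent, then $W$ is a valuation ring. Under Knaf's hypothesis the value group can grow [MB, 4.2.2].

There are three related results.

* Lyu [L, Lemma 3.2.1] shows that a normal e.f.t. algebra $W$ with $\dim W/\mathfrak mW=0$ is a valuation ring with finite ramification index.
* Epstein and Shapiro [ES] show that an extension of nontrivial valuation rings is weakly unramified exactly when it is a content algebra.
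* For *finite* $L/K$, Datta [D] characterized the e.f.t. extensions by their ramification invariants, proving a conjecture of Knaf.

### New results

Our first theorem weakens (MB) to a condition that is also necessary.

**Theorem A.** *Assume $\mathfrak n=\mathfrak mW$. Then $W$ is a weakly unramified extension of $V$ if and only if*

> **(P)** *for every $f\in W$, the ideal $(f\otimes1,\,1\otimes f)$ of $W\otimes W$ is finitely presented.*

*Condition (P) holds in each of the following cases:*

1. *$W\otimes W$ is coherent;*
2. *$\bigcap_{a\in V\setminus0}aW=0$, and $(W\otimes W)/(a)$ is coherent for every nonzero $a\in V$.*

*If $V$ has rank one, it suffices in (2) to check coherence for a single nonzero $a\in\mathfrak m$.*

Condition (MB) implies (1), so this contains Moret-Bailly's theorem. The coherence in (2) holds whenever each $W/aW$ is a filtered colimit of essentially finitely presented $V/aV$-algebras with flat transition maps. Thus, for separated $W$, a hypothesis of type (MB) is needed only modulo each $a$.

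The second theorem makes no assumption on $\mathfrak n$. Call an extension $V\subseteq W$ *exceptional* if:

* $\mathfrak m=\mathfrak m^2\ne0$ and $\mathfrak p=\mathfrak mW$ is prime;
* $W_{\mathfrak p}$ is e.f.t. over $V$;
* $W/\mathfrak p$ is a discrete valuation ring (not a field), e.f.t. over $F$.

**Theorem B.** *Let $V\subseteq W$ be an extension of valuation rings with $L/K$ finitely generated. The following are equivalent:*

* (a) *$W^{\otimes3}$ is coherent;*
* (b) *$\Delta$ is finitely generated;*
* (c) *$W$ is e.f.t. over $V$, or the extension is exceptional;*
* (d) *$W^{\otimes n}$ is coherent for every $n$.*

*If $L/K$ is finite, these conditions are also equivalent to coherence of $W\otimes W$.*

For arbitrary $L/K$, a tensor power of $W$ is coherent if and only if the same power of $W\cap L_0$ is coherent for every finitely generated subextension $L_0/K$; see (F3) below. So Theorem B determines all extensions with coherent tensor cube. It is an analogue of Vámos's theorem [V] that $L\otimes_KL$ is Noetherian exactly when $L/K$ is finitely generated.

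The two theorems give the exact scope of Moret-Bailly's hypothesis. The superscripts $h$ and $sh$ denote henselization and strict henselization.

**Corollary.** *Assume $\mathfrak n=\mathfrak mW$. The following are equivalent:*

1. *(MB) holds.*
2. *$W^{\otimes3}$ is coherent.*
3. *$W$ is a weakly unramified extension, and $W\cap L_0$ is e.f.t. over $V$ for every finitely generated subextension $L_0/K$.*
4. *$W$ is a weakly unramified extension, and every such $L_0$ has the following property. If $x$ lifts a transcendence basis of its residue field $E_0$ over $F$, then $L_0/K(x)$ is finite and $[L_0^h:K(x)^h]=[E_0:F(\bar x)]$.*

Suppose that $\mathfrak n=\mathfrak mW$ and $V$ is not a field. We obtain
$$\text{(MB)}\iff W^{\otimes3}\text{ coherent}\implies W^{\otimes2}\text{ coherent}\implies\text{A(2)}\implies\text{(P)}\iff\text{weakly unramified}.\tag{$*$}$$

None of the three one-way implications can be reversed. This follows from the next theorem, in which $V(x)=V[x]_{\mathfrak mV[x]}$.

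**Theorem C.** *Let $V\subseteq W$ be weakly unramified, with $V\neq K$. Suppose that $E/F$ has a finite separating transcendence basis, and lift it to a tuple $x$ in $W$. Consider the density condition*

> **(D)** *$V(x)^{sh}/(a)\to W^{sh}/(a)$ is bijective for every nonzero $a\in V$.*

*Then:*

1. *$R/aR$ is coherent for every nonzero $a\in V$ if and only if (D) holds.*
2. *$R$ is coherent if and only if (D) holds and $L/K(x)$ is separable of transcendence degree at most $1$.*
3. *(MB) holds if and only if (D) holds and $L/K(x)$ is separable algebraic.*

Theorems A and B have no restriction on rank, characteristic or residue extension. We do not classify coherent tensor squares for arbitrary residue extensions.

## 2. Standard facts

**(F1)** Over a valuation ring, flat means torsion-free, finitely generated torsion-free modules are free, matrices have a Smith normal form, and $\operatorname{Tor}_2=0$. A proper idempotent ideal is prime. The maximal ideal is principal or idempotent. Extensions of valuation rings are faithfully flat.

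**(F2)** A finite $V[X_1,\dots,X_n]$-module that is flat over $V$ is finitely presented [RG, I.3.4.6]. Hence flat e.f.t. $V$-algebras are essentially finitely presented. Essentially finitely presented $V$-algebras are coherent [G, §7.3].

**(F3)** Coherence passes to localizations, to quotients by finitely generated ideals, and to filtered colimits with flat transition maps. It descends along faithfully flat maps. Over a coherent ring, finitely presented modules form an abelian category and have resolutions by finitely generated free modules. See [G, Chapter 2].

By (F2) and (F3), condition (MB) implies that every $W^{\otimes n}$ is coherent.

**(F4)** Let $V\subseteq W$ be an extension, and let $x$ be a tuple in $W$ whose residues are algebraically independent over $F$. Then $x$ is algebraically independent over $K$, and $W\cap K(x)=V(x)$. This *Gauss extension* is weakly unramified, with residue field $F(\bar x)$.

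**(F5)** Let $L/K$ be a finitely generated field extension. The local ring of $L\otimes_KL$ at the kernel of multiplication is Noetherian of dimension $\operatorname{trdeg}L/K$, with cotangent space $\Omega_{L/K}$. Indeed, it is the local ring of $X_L$ at a rational point, for an integral $K$-variety $X$ with function field $L$.

**(F6)** (Datta [D, Theorem 1.2].) Let $V\subseteq W$ be an extension with $L/K$ finite. Then $W$ is e.f.t. over $V$ if and only if $W^h$ is a finite $V^h$-module. For a weakly unramified extension, this is equivalent to $[L^h:K^h]=[E:F]$. Moreover, for any finite $L/K$, the ring $W^h$ is a localization of $V^h\otimes W$ [D, §3].

**(F7)** (Olivier; see [S, Tag 092Z].) Let $A\to B$ be a local homomorphism of local rings, with $B$ flat over both $A$ and $B\otimes_AB$. Then $A^{sh}\to B^{sh}$ is an isomorphism.

## 3. Proof of Theorem A

The first lemma is modelled on the description of $\operatorname{Tor}$ of abelian groups by generators [M, V.6].

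**Lemma 1.** *Let $f\in W$. The $V$-module*
$$N=\{(r,s)\in R^2:(f\otimes1)r=(1\otimes f)s\}$$
*is generated by the pairs $(u\otimes v',\,u'\otimes v)$, where $u,u',v,v'\in W$ satisfy*
$$fu=cu',\qquad fv=cv'\qquad\text{for some }c\in V.$$

*Proof.* Call these pairs elementary. They clearly lie in $N$.

Let $(r,s)\in N$. Choose finitely generated submodules $P,P'\subseteq W$ with $fP\subseteq P'$, $r\in P\otimes P'$ and $s\in P'\otimes P$. They are free, and their tensor products inject into $R$ by flatness. Hence $(r,s)$ lies in the kernel of
$$(f\otimes1,\,-1\otimes f):(P\otimes P')\oplus(P'\otimes P)\to P'\otimes P'.$$

By Smith normal form, $f:P\to P'$ is a direct sum of maps $P_i\to P_i'$, each of the form $V\to0$, or $0\to V$, or a nonzero map $V\to V$. So it suffices to treat the kernel of
$$(P_i\otimes P_j')\oplus(P_i'\otimes P_j)\to P_i'\otimes P_j'.$$

If $P_i'=0$, this kernel is generated by pairs $(u\otimes v',0)$ with $fu=0$. These are elementary, with $c=0$ and $u'=v=0$. The case $P_j'=0$ is symmetric.

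Suppose $P_i',P_j'\ne0$. If $P_i$ or $P_j$ is zero, so is the kernel. Otherwise let $u,p,v,q$ generate $P_i,P_i',P_j,P_j'$ respectively. Write $fu=c\alpha p$ and $fv=c\beta q$, where $c,\alpha,\beta\in V$, $c\ne0$, and one of $\alpha,\beta$ is a unit. The kernel is generated by $(u\otimes\beta q,\ \alpha p\otimes v)$, which is elementary. ∎

The second lemma is an elementary form of Knaf's argument.

**Lemma 2.** *Let $S$ be a flat $V$-algebra and $\mathfrak P\supseteq\mathfrak mS$ a prime. Let $(f,g)$ be a finitely presented ideal of $S$ with $(f,g)S_{\mathfrak P}\neq0$. Then $N=\{(r,s):fr=gs\}$ is not contained in $\mathfrak mS^2$. In particular, if $S$ is local with maximal ideal $\mathfrak mS$, then one of $f,g$ divides the other.*

*Proof.* The module $S^2/N\cong(f,g)$ is $V$-flat, so $N\cap\mathfrak mS^2=\mathfrak mN$. If $N\subseteq\mathfrak mS^2$, then $N=\mathfrak mN$. As $N$ is finitely generated, Nakayama's lemma gives $N_{\mathfrak P}=0$. This is impossible, because $N$ contains the pair $(g,f)$. In the local case we obtain a relation with a unit coefficient. ∎

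*Proof of Theorem A.* Suppose $W$ is a weakly unramified extension. Every nonzero $f$ is a unit times some $c\in V\setminus0$. So $(f\otimes1,1\otimes f)=cR\cong R$, and (P) holds.

Conversely, assume (P) and let $f\neq0$. Apply Lemma 2 to $R$, the prime $\mathfrak P=\ker(R\to E)$, and the ideal $(f\otimes1,1\otimes f)$. This ideal is nonzero in $R_{\mathfrak P}$, since its image under $R_{\mathfrak P}\to W$ contains $f$. By Lemma 1, some elementary pair $(u\otimes v',u'\otimes v)$ is not in $\mathfrak mR^2$.

By symmetry, we may assume $u\otimes v'\notin\mathfrak mR$. Then $u,v'\notin\mathfrak mW=\mathfrak n$, so both are units. The equations $fu=cu'$ and $fv=cv'$ now give $fW=cW$. In particular $c\ne0$, so $c$ is a nonzerodivisor in $W$, and $f\in cW^\times$.

Thus every nonzero element of $W$ is a unit times a nonzero element of $V$. Since $W$ is torsion-free and dominates $V$, it is a valuation ring with the same value group.

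Case (1) clearly implies (P). For case (2), note the following. If $a$ is a nonzerodivisor in a ring $S$ and $S/aS$ is coherent, then every finitely generated ideal $I\ni a$ is finitely presented. Indeed, both $aS$ and $I/aS$ are finitely presented over $S$.

Given $f\ne0$, choose $a\in V\setminus 0$ with $f\notin aW$. The ring $W/aW$ is coherent, by descent from $R/aR$. So the ideal $(f,a)$ of $W$ is finitely presented, and Lemma 2 gives $a\in fW$. Then $(f\otimes1,1\otimes f)$ contains $a$, and is therefore finitely presented.

Finally, let $V$ have rank one, and let $R/aR$ be coherent for one nonzero $a\in\mathfrak m$. Then $R/a^nR$ is an iterated extension of coherent $R$-modules, so it is a coherent ring. Every nonzero $b\in V$ divides some $a^n$, so $R/bR$ is coherent. ∎

## 4. Proof of Theorem B

In §§4.1–4.3, $V\subseteq W$ is an extension with $L/K$ finitely generated. We regard $R$ as a $W$-algebra through the first factor. The implication (d)⇒(a) is trivial.

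### 4.1. Proof of (a)⇒(b)

We will bound the torsion of a certain quotient of $R$. The case where $W$ has no prime of height one needs a preliminary lemma.

**Lemma 3.** *Suppose $W\ne L$ has no prime of height one. There are a nonzero prime $\mathfrak q_0$ of $W$ and a finite tuple $x$ in $W$ with the following property. For every nonzero prime $\mathfrak q\subsetneq\mathfrak q_0$, with $\mathfrak p=\mathfrak q\cap V$:*

* *$x$ reduces to a transcendence basis of $\kappa(\mathfrak q)/\kappa(\mathfrak p)$;*
* *$\mathfrak q$ is the only prime of $W$ over $\mathfrak p$.*

*Proof.* By (F4), the numbers $\operatorname{trdeg}\kappa(\mathfrak q)/\kappa(\mathfrak q\cap V)$ are at most $\operatorname{trdeg}L/K$. Choose $\mathfrak q_0$ maximizing this number among the nonzero primes, and choose $x$ in $W$ lifting a transcendence basis at $\mathfrak q_0$.

Let $0\ne\mathfrak q\subseteq\mathfrak q_0$. By (F4), applied to $V_{\mathfrak q_0\cap V}/\mathfrak p\subseteq W_{\mathfrak q_0}/\mathfrak q$, the image of $x$ in $\kappa(\mathfrak q)$ is algebraically independent over $\kappa(\mathfrak p)$. By maximality it is a transcendence basis.

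Suppose the second assertion fails for some $\mathfrak q$. The primes over $\mathfrak p$ form an interval, and $\mathfrak q$ does not have height one. So there are two nonzero primes $\mathfrak q_1\subsetneq\mathfrak q_2\subseteq\mathfrak q_0$ over $\mathfrak p$. Then $W_{\mathfrak q_2}/\mathfrak q_1$ is a nontrivial valuation ring of $\kappa(\mathfrak q_1)$ containing the field $\kappa(\mathfrak p)(\bar x)$. This is impossible, since $\kappa(\mathfrak q_1)$ is algebraic over that field. ∎

Assume (a). Then $R$ is coherent by descent. Choose $t_1,\dots,t_s\in W$ generating the field $L$ over $K$. If Lemma 3 applies, include the tuple $x$ among them. Put
$$A=V[t_1,\dots,t_s],\qquad J=(t_i\otimes1-1\otimes t_i)_i,\qquad B=R/J=W\otimes_AW,\qquad T=\Delta/J.$$
We have $B=W\oplus T$ and $L\otimes_WB=L\otimes_AW=L$. So $T$ is the $W$-torsion submodule of $B$.

It suffices to find one nonzero $w\in W$ killing $T$. Then $T=\operatorname{Ann}_B(w)$ is finitely generated by coherence, and hence so is $\Delta$. We may assume $W\ne L$.

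**Step 1: using the cube.** Let $P_\bullet\to B$ be a resolution by finitely generated free $R$-modules. It is a flat resolution over $W$, so
$$\operatorname{Tor}^W_1(B,B)=H_1(P_\bullet\otimes_WP_\bullet).$$
This module is finitely generated over the coherent ring $R\otimes_WR=W^{\otimes3}$. It is also $W$-torsion, so it is killed by some nonzero $d\in W$. Replacing $d$ by a nonzero multiple, we may assume that $d$ lies in the height-one prime if there is one, and in $\mathfrak q_0$ otherwise.

Let $\tau\in T$ and $\mathfrak a=\operatorname{Ann}_W(\tau)\ne0$. Since $\operatorname{Tor}_2^W=0$, the inclusion $W/\mathfrak a\hookrightarrow B$ induces an injection
$$\mathfrak a/\mathfrak a^2=\operatorname{Tor}_1^W(W/\mathfrak a,W/\mathfrak a)\hookrightarrow\operatorname{Tor}_1^W(B,B).$$
Therefore
$$d\mathfrak a\subseteq\mathfrak a^2.\tag{1}$$

**Step 2: $\mathfrak a$ contains a power of $d$.** Suppose not. By (1), $\mathfrak aW[1/d]$ is a nonzero proper idempotent ideal. It therefore equals $\mathfrak qW[1/d]$ for a nonzero prime $\mathfrak q\not\ni d$. By the choice of $d$, we are in the situation of Lemma 3, with $\mathfrak q\subsetneq\mathfrak q_0$.

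Put $\mathfrak p=\mathfrak q\cap V$, $U=W_{\mathfrak q}$ and $\mathfrak u=\mathfrak qU$. Then $\mathfrak u=\mathfrak u^2\ne0$, and $\mathfrak u$ is the annihilator in $U$ of the image $\tau'$ of $\tau$ in $U\otimes_WB$. Since $\mathfrak q$ is the only prime over $\mathfrak p$, we have $U=V_{\mathfrak p}\otimes W$.

Consider $R'=U\otimes_{V_{\mathfrak p}(x)}U$. It is flat over $U$. It is coherent, being a quotient of a localization of $R$ by a finitely generated ideal. Also $U\otimes_WB=R'/JR'$.

By Lemma 3, $U/\mathfrak pU$ has a single prime, whose residue field is algebraic over $\kappa(\mathfrak p)(\bar x)$. So $U/\mathfrak pU$ is integral over $\kappa(\mathfrak p)(\bar x)$, and
$$R'/\mathfrak uR'=\kappa(\mathfrak q)\otimes_{\kappa(\mathfrak p)(\bar x)}U/\mathfrak pU$$
has dimension zero.

The ideal $I=\operatorname{Ann}_{R'}(\tau')$ is proper and finitely generated, and it contains $\mathfrak uR'$. Let $R''$ be the localization of $R'$ at a maximal ideal containing $I$. The maximal ideal of $R''/\mathfrak uR''$ is nil, so $I^kR''\subseteq\mathfrak uR''$ for some $k\ge1$. By finite generation, $I^kR''\subseteq cR''$ for some $c\in\mathfrak u$. As $U\to R''$ is faithfully flat,
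$$\mathfrak u=\mathfrak u^k\subseteq cR''\cap U=cU.$$
So $\mathfrak u$ is nonzero, principal and idempotent, contradicting Nakayama's lemma.

**Step 3: $d^2\in\mathfrak a$.** Otherwise $\mathfrak a\subseteq d^2W$. Then (1) gives $d\mathfrak a\subseteq d^2\mathfrak a$, so $\mathfrak a=d\mathfrak a$. By Step 2, $d^k\in\mathfrak a=d^k\mathfrak a$ for some $k$. Hence $1\in\mathfrak a$, a contradiction.

Thus $d^2T=0$, which proves (b). ∎

### 4.2. Proof of (b)⇒(c)

Finite generation of $\Delta$ is preserved by base change, by localizing $W$, and by replacing $V$ with an intermediate ring. We first treat finite extensions.

**Lemma 4.** *Let $L/K$ be finite. If $R$ is coherent, then $\Delta$ is finitely generated. If $\Delta$ is finitely generated, then $W$ is e.f.t. over $V$.*

*Proof.* The ring $R$ embeds in the Artinian ring $K\otimes R=L\otimes_KL$. In that ring, the prime $K\otimes\Delta$ is the annihilator of an element $\omega$, which we may take in $R$. So $\Delta=\operatorname{Ann}_R(\omega)$, which proves the first assertion.

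For the second, (F6) allows us to assume that $V$ is henselian, provided we prove that $W$ is finite over $V$. Let $L'$ be a normal closure of $L/K$, and let $W'$ be the unique extension of $V$ to $L'$. Every $K$-embedding $\sigma:L\to L'$ maps $W$ into $W'$.

Put $S=W'\otimes W$, and let $\mathfrak P_\sigma$ be the kernel of the surjection $S\to W'$, $w'\otimes w\mapsto w'\sigma(w)$. It is the base change of $\Delta$ along $\sigma:W\to W'$, so it is finitely generated.

The $\mathfrak P_\sigma$ give all the maximal ideals of the Artinian ring $K\otimes S=L'\otimes_KL$. Since $S$ is torsion-free, some finite product of the $\mathfrak P_\sigma$, with repetitions, is zero. The partial products filter $S$, and each successive quotient is a finite module over some $S/\mathfrak P_\sigma=W'$. Hence $S$ is finite over $W'$. By faithfully flat descent, $W$ is finite over $V$. ∎

Lemma 4 also gives the last sentence of Theorem B, once (a)–(d) are known to be equivalent. Now assume (b), with $L/K$ finitely generated.

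**Step 1: the closed fibre.** Choose $t_1,\dots,t_s\in W$ such that the elements $t_i\otimes1-1\otimes t_i$ generate $\Delta$. Let $(A,\mathfrak m_A,k)$ be the localization of $V[t_1,\dots,t_s]$ at the contraction of $\mathfrak n$.

Multiplication $W\otimes_AW\to W$ is bijective. So the nonzero $k$-algebra $C=W/\mathfrak m_AW$ has bijective multiplication $C\otimes_kC\to C$, which forces $C=k$. Thus $E=k$ is finitely generated over $F$, and $\mathfrak n=\mathfrak m_AW$.

Since $A/\mathfrak mA$ is Noetherian, $\mathfrak n$ is the sum of $\mathfrak mW$ and a finitely generated ideal. The ideals of $W$ are totally ordered, so
$$\mathfrak n=\mathfrak mW\quad\text{or}\quad\mathfrak n\text{ is principal}.\tag{2}$$

Let $x$ be any lift of a transcendence basis of $E/F$. Assertion (c) over $V(x)$ implies (c) over $V$. So we replace $V$ by $V(x)$ and assume that $E/F$ is finite. By (2), there are two cases:

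* **(I)** $W/\mathfrak mW$ has finite length;
* **(II)** $\mathfrak n=\pi W\ne0$ and $\mathfrak mW\subseteq\mathfrak p:=\bigcap_j\pi^jW$.

**Step 2: the transcendence degree.** Each $\Delta^i/\Delta^{i+1}$ is a finite $W$-module, and hence so is $R/\Delta^j$. The image of $\Delta$ in $E\otimes_WR=E\otimes W$ contains $1\otimes\mathfrak n$. So $E\otimes_WR/\Delta^j$ is a quotient of $E\otimes_FW/(\mathfrak mW+\mathfrak n^j)$.

On the other hand, $L\otimes_WR/\Delta^j=\mathcal O/\mathfrak d^j$, where $(\mathcal O,\mathfrak d)$ is the local ring in (F5). By Nakayama's lemma,
$$\operatorname{length}(\mathcal O/\mathfrak d^j)\le[E:F]\cdot\operatorname{length}\big(W/(\mathfrak mW+\mathfrak n^j)\big).$$

In case (I) the right side is bounded. So $\dim\mathcal O=0$, and $L/K$ is finite. Lemma 4 then shows that $W$ is e.f.t.

In case (II) the right side equals $j[E:F]$, so $\operatorname{trdeg}L/K\le1$. We assume case (II) from now on.

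**Step 3: structure in case (II).** The ideal $\mathfrak p$ is prime, and $D=W/\mathfrak p$ is a discrete valuation ring containing $F$. Its uniformizer $\bar\pi$ is transcendental over $F$. So $W_{\mathfrak p}$ is an extension of the Gauss ring $V(\pi)$, and $L/K(\pi)$ is finite.

By Lemma 4, $W_{\mathfrak p}$ is e.f.t. over $V(\pi)$, hence over $V$. The field $\kappa=\operatorname{Frac}D$ is finite over $F(\bar\pi)$. Thus $D$ is a localization of the integral closure of $F[\bar\pi]$ in $\kappa$, and is e.f.t. over $F$.

The value group of $V$ has finite index in that of $W_{\mathfrak p}$. If $\mathfrak m=0$, it follows that $\mathfrak p=0$, so $W=D$ is e.f.t. Suppose $\mathfrak m\ne0$. Finiteness of the index shows that $\mathfrak m$ is principal if and only if $\mathfrak p=\mathfrak pW_{\mathfrak p}$ is principal in $W_{\mathfrak p}$.

If neither is principal, then $\mathfrak m=\mathfrak m^2$. Applying (2) to $V\subseteq W_{\mathfrak p}$ gives $\mathfrak p=\mathfrak mW_{\mathfrak p}$. Hence $\mathfrak p=\mathfrak m\mathfrak p\subseteq\mathfrak mW$. So $\mathfrak p=\mathfrak mW$, and the extension is exceptional.

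**Step 4: the principal case does not occur.** Suppose $\mathfrak m=aV\ne0$ and $\mathfrak p=bW_{\mathfrak p}$. Replacing $b$ by $a$ if $b\in aW$, we may assume $a\in bW$. Then $C=W/bW$ is an $F$-algebra. The kernel of $C\to D$ has square zero and is isomorphic to $W_{\mathfrak p}/W=\kappa/D$.

The Jacobi–Zariski sequence of $F\to C\to D$ gives an exact sequence
$$H_1(\mathbb L_{D/F})\to\kappa/D\to\Omega_{C/F}\otimes_CD.$$
The left term is finite over $D$, because $D$ is e.f.t. over a field. The right term is finite, because it is a quotient of $\Omega_{W/V}=\Delta/\Delta^2$. As $D$ is Noetherian, $\kappa/D$ would be a finite $D$-module, which is false. This proves (c). ∎

### 4.3. Proof of (c)⇒(d)

The e.f.t. case is (F2). In the exceptional case we use a patching argument of the kind due to Greenberg; see [G, §5.1].

Let $\pi\in W$ lift a uniformizer of $D=W/\mathfrak p$. Then $W[1/\pi]=W_{\mathfrak p}$ and $\pi\mathfrak p=\mathfrak p$. Put $S=W^{\otimes n}$ and $h=\pi\otimes\dots\otimes\pi$. Then:

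* $S[1/h]=W_{\mathfrak p}^{\otimes n}$ is coherent;
* $S/\mathfrak mS=D\otimes_F\dots\otimes_FD$ is Noetherian;
* $\mathfrak mS=h\,\mathfrak mS$.

Let $0\to N\to S^r\to I\to0$ be exact, with $I$ an ideal. Since $I$ is $V$-flat, $N/\mathfrak mN$ embeds in $(S/\mathfrak mS)^r$, so it is finitely generated. The $S[1/h]$-module $N[1/h]$ is also finitely generated.

Hence there is a finitely generated $N_0\subseteq N$ such that $Q=N/N_0$ satisfies $Q=\mathfrak mQ$ and $Q[1/h]=0$. Each element of $Q$ is killed by some $h^j$, and so by $\mathfrak mS=h^j\mathfrak mS$. Therefore $Q=\mathfrak mQ=0$, and $S$ is coherent. This completes the proof of Theorem B. ∎

Exceptional extensions exist whenever $\mathfrak m=\mathfrak m^2\ne0$. An example is the inverse image of $F[X]_{(X)}$ in the Gauss ring $V(X)$.

### 4.4. Proof of the Corollary

The implication (1)⇒(2) was noted after (F3).

Assume (2). Then $R$ is coherent, so $W$ is a weakly unramified extension by Theorem A. Let $L_0/K$ be a finitely generated subextension and put $W_0=W\cap L_0$. The map $W_0^{\otimes3}\to W^{\otimes3}$ is faithfully flat, so $W_0^{\otimes3}$ is coherent. The maximal ideal of $W_0$ is $\mathfrak mW_0$, so $W_0$ is not exceptional. By Theorem B it is e.f.t., which proves (3).

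The rings $W_0$ form a filtered system with flat transition maps and union $W$, so (3)⇒(1).

Finally, if $W_0$ is e.f.t., Step 2 of §4.2 shows that $L_0/K(x)$ is finite. So (3)⇔(4) follows from (F6), applied to $V(x)\subseteq W_0$. ∎

## 5. Proof of Theorem C, and sharpness

Put $V_1=V(x)$ and $K_1=K(x)$. The ring $R'=W\otimes_{V_1}W$ is a quotient of $R$ by a finitely generated ideal. Let $S$ be its localization at $\ker(R'\to E)$, and let $\Delta'=\ker(S\to W)$.

Since $E/F(\bar x)$ is separable algebraic, the local rings of $R'/\mathfrak mR'=E\otimes_{F(\bar x)}E$ are fields. So $S$ is a flat local $V$-algebra with maximal ideal $\mathfrak mS$.

### Part (1)

Suppose $R/aR$ is coherent, where $0\ne a\in\mathfrak m$. Then $S/aS$ is coherent. For $\delta\in\Delta'$, the ideal $(\delta,a)$ of $S$ is therefore finitely presented. By Lemma 2, either $\delta\in aS$ or $a\in\delta S$. The second is impossible, since $a\ne0$ in $W$.

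Hence $S/aS=W/aW$. So $W/aW$ is a localization of $R'/aR'$, and in particular is flat over it. Applying (F7) to $V_1/aV_1\to W/aW$ gives (D).

Conversely, (D) gives a faithfully flat map
$$R/aR\to(W^{sh}\otimes W^{sh})/(a)\cong(V_1^{sh}\otimes V_1^{sh})/(a).$$
The target is coherent, because $V_1^{sh}$ satisfies (MB). So $R/aR$ is coherent.

### Part (2): necessity

If $R$ is coherent, then (D) holds by part (1). By Knaf's result [MB, Proposition 4.2.1], $S$ is a valuation ring. So is its localization $\mathcal O$ at $\Delta'$, which is the local ring of $L\otimes_{K_1}L$ at the diagonal.

Let $L_0/K_1$ be a finitely generated subextension, and let $\mathcal O_0$ be the corresponding local ring for $L_0$. The map $\mathcal O_0\to\mathcal O$ is faithfully flat, so $\mathcal O_0$ is a Noetherian valuation ring. By (F5),
$$\dim_{L_0}\Omega_{L_0/K_1}=\operatorname{trdeg}L_0/K_1\le1.$$
The equality means that $L_0/K_1$ is separable. Hence $L/K_1$ is separable of transcendence degree at most $1$.

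### Part (2): sufficiency

By part (1), every $R/aR$ with $a\neq0$ is coherent. This property descends to subextensions, and it is the only consequence of (D) that we use. So by (F3) we may assume that $L/K_1$ is finitely generated. Then $R_K:=K\otimes R=L\otimes_KL$ is Noetherian.

Call a $V$-module *bounded* if it is killed by one nonzero element of $V$. For a $V$-module $H$, put
$$H^*=K\otimes\prod_{a\in V\setminus0}H.$$
This functor is exact. Moreover, $H^*=0$ if and only if $H$ is bounded: if $H$ is unbounded, choose $h_a$ with $ah_a\ne0$ for each $a$; then $(h_a)_a$ is not torsion.

Put $M=R_K/R=R\otimes(K/V)$. Then $M^*$ is an $R_K$-module.

**Claim 1: $M^*$ is flat over $R_1=W\otimes V_1$.** The ring $R_1$ is a localization of a polynomial ring over $W$ in finitely many variables, and $R$ is flat over $R_1$.

Let $Q$ be a finitely presented $R_1$-module. Its $V$-torsion submodule $Q_{\rm tors}$ equals its $W$-torsion submodule. By (F2) over $W$, the quotient $Q/Q_{\rm tors}$ is finitely presented. So $Q_{\rm tors}$ is finitely generated, and hence bounded.

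Computing with a resolution of $Q$ by finitely generated free $R_1$-modules gives
$$\operatorname{Tor}_1^{R_1}(Q,M^*)=\operatorname{Tor}_1^{R_1}(Q,M)^*=\big(\operatorname{Tor}_1^V(Q,K/V)\otimes_{R_1}R\big)^*=(Q_{\rm tors}\otimes_{R_1}R)^*=0.$$

**Claim 2: $M^*$ has flat dimension at most $1$ over $R_K$.** Put $C=K\otimes R_1$. Then $R_K=C\otimes_{K_1}L$, and $M^*$ is flat over $C$.

By the hypothesis on $L/K_1$, the ring $L\otimes_{K_1}L$ is regular Noetherian of dimension at most $1$. So its diagonal ideal $\mathfrak d$ is projective. Tensor $0\to\mathfrak d\to L\otimes_{K_1}L\to L\to0$ with $M^*$ over the right copy of $L$. This gives an exact sequence of $R_K$-modules
$$0\to\mathfrak d\otimes_LM^*\to L\otimes_{K_1}M^*\to M^*\to0,$$
where $C$ acts on $M^*$ and $L$ acts through the left copy.

The middle term is $R_K\otimes_CM^*$, which is flat. The left term is a direct summand of a finite sum of copies of the middle term, so it is flat too. This proves the claim.

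**Conclusion.** Let $I\subseteq R$ be a finitely generated ideal. Resolve $R_K/IR_K$ over $R_K$ and clear denominators. We obtain a complex of finitely generated free $R$-modules
$$\cdots\to P_2\xrightarrow{\psi}P_1\xrightarrow{\rho}P_0=R$$
such that $\operatorname{im}\rho=I$ and $K\otimes P_\bullet$ resolves $R_K/IR_K$. By Claim 2,
$$H_2(P_\bullet\otimes_RM)^*=\operatorname{Tor}_2^{R_K}(R_K/IR_K,M^*)=0.$$
So $H_2(P_\bullet\otimes_RM)$ is bounded. The sequence $0\to R\to R_K\to M\to0$ shows that this module surjects onto $H_1(P_\bullet)$. Hence some $a\in V\setminus0$ kills $\ker\rho/\operatorname{im}\psi$.

Since $R$ is torsion-free, it follows that
$$a\ker\rho=\operatorname{im}\psi\cap aP_1=\psi(Z),\qquad\text{where } Z=\psi^{-1}(aP_1).$$
The module $Z/aP_2$ is the kernel of a map of finitely generated free modules over the coherent ring $R/aR$. So $Z$ is finitely generated, and so is $\ker\rho\cong a\ker\rho$. Thus $R$ is coherent.

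### Part (3)

Suppose (MB) holds. Then $R$ is coherent, so part (2) gives (D) and the separability of $L/K_1$. By condition (4) of the Corollary, $L/K_1$ is algebraic.

Conversely, suppose (D) holds and $L/K_1$ is separable algebraic. By part (2), $R$ is coherent, and hence so is $R'$. By descent and Lemma 4, $W\cap L_0$ is e.f.t. over $V_1$ for every finite subextension $L_0/K_1$. These rings are flat and e.f.t. over $V$, and their filtered union is $W$. This gives (MB). ∎

### The implications in $(*)$ are strict

Each example below is weakly unramified with $E=F$, so Theorem C applies with $x$ empty.

1. Let $V=\mathbb C[t]_{(t)}$, let $y\in\mathbb C[[t]]$ be transcendental over $\mathbb C(t)$, and let $W=\mathbb C[[t]]\cap\mathbb C(t,y)$. Then (D) holds and $\operatorname{trdeg}L/K=1$. So $W\otimes W$ is coherent, but (MB) fails.

2. With the same $V$, let $W=\mathbb C[[t]]$. Then (D) holds and $\operatorname{trdeg}L/K$ is infinite. So condition A(2) holds, but $W\otimes W$ is not coherent.

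3. Let $V=\bigcup_n\mathbb C[[t^{1/n}]]$, and let $W$ be the ring of Hahn series over $\mathbb C$ with exponents in $\mathbb Q_{\ge0}$. Both rings are strictly henselian. The series $\sum_{n\ge1}t^{1-1/n}$ is not in $V+tW$, so (D) fails. Thus (P) holds, but A(2) fails.

## References

[D] R. Datta, *Essential finite generation of extensions of valuation rings*, arXiv:2101.08337.

[ES] N. Epstein and J. Shapiro, *The Ohm-Rush content function II. Noetherian rings, valuation domains, and base change*, arXiv:1703.02114.

[G] S. Glaz, *Commutative Coherent Rings*, Lecture Notes in Math. 1371, Springer, 1989.

[L] S. Lyu, *Regular rings over valuation rings*, arXiv:2603.29104.

[M] S. Mac Lane, *Homology*, Springer, 1963.

[MB] L. Moret-Bailly, *Une construction d'extensions faiblement non ramifiées d'un anneau de valuation*, Rend. Sem. Mat. Univ. Padova, doi:10.4171/rsmup/94; arXiv:1909.02917.

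[RG] M. Raynaud and L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971), 1–89.

[S] The Stacks Project Authors, *The Stacks Project*.

[V] P. Vámos, *On the minimal prime ideals of a tensor product of two fields*, Math. Proc. Cambridge Philos. Soc. 84 (1978), 25–35.
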